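\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{corABC}[thmABC]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\Lri}{\mathfrak{O}}
\newcommand{\Gri}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
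\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Groups of type $A_2$ and a truncated orbit method]{Representation zeta functions of groups of type $A_2$ via a truncated orbit method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Onn, Prasad and Singla. The first says that in residue characteristic $p>3$ the representation zeta functions of $\GL_3$, $\GU_3$, $\SL_3$ and $\SU_3$ over the finite quotients of a compact discrete valuation ring are determined by the size of the residue field. The second says that the zeta function of an arithmetic group of type $A_2$ with the congruence subgroup property, in characteristic other than $2$ and $3$, has abscissa $1$ and a double pole there. We apply the orbit method for finite $p$-groups to a congruence subgroup of nilpotency class at most four. A single extension argument then handles all orbits, and no classification of similarity classes is needed.
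\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{representation zeta function} of a group $G$ is the Dirichlet series
\[
\zeta_G(s)=\sum_{\chi\in\Irr(G)}\chi(1)^{-s}.
\]
Here $\Irr(G)$ consists of the characters of the finite-dimensional irreducible complex representations, taken to be continuous when $G$ is profinite and rational when $G$ is algebraic. The abscissa of convergence $\alpha_G$ measures how fast the number of characters of bounded degree grows. The theory was developed for arithmetic groups by Lubotzky and Martin \cite{LM} and by Larsen and Lubotzky \cite{LL}, and for compact $p$-adic groups by Jaikin-Zapirain \cite{JZ}.

Let $F$ be a global field, $S$ a finite set of places containing the Archimedean ones, and $\Gri_S$ the ring of $S$-integers. Let $\bfG$ be a linear group over $\Gri_S$ whose generic fibre is connected, simply connected and absolutely almost simple. As usual, $\bfG(\Gri_S)$ is assumed to be infinite. By strong approximation the natural map
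\[
\eta\colon\widehat{\bfG(\Gri_S)}\longrightarrow\prod_{v\notin S}\bfG(\Gri_v)
\]
is onto. The \emph{congruence subgroup property} (CSP) is the finiteness of $\ker\eta$.

\begin{thmABC}\label{thm:global}
Suppose that $F$ has characteristic $0$ or greater than $3$, that $\bfG$ has type $A_2$, and that $\bfG(\Gri_S)$ has the CSP. Then $\alpha_{\bfG(\Gri_S)}=1$, and $\zeta_{\bfG(\Gri_S)}(s)$ continues meromorphically to $\re s>5/6$ with a pole of order $2$ at $s=1$.
\end{thmABC}

This is due to Avni, Klopsch, Onn and Voll \cite{AKOV1,AKOV2} for number fields, and to Onn, Prasad and Singla \cite[Theorem~A]{OPS} for function fields. The proof below allows a non-trivial congruence kernel and arbitrary bad reduction outside $S$.

Larsen and Lubotzky conjectured that the abscissa of an irreducible lattice in a higher-rank semisimple group depends only on the ambient group \cite[Conjecture~1.5]{LL}. Serre's conjecture predicts the CSP for such lattices, and Theorem~\ref{thm:global} has the following consequence.

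\begin{corABC}\label{cor:LL}
Consider a higher-rank product of non-compact groups of type $A_2$ over local fields of characteristic $0$ or greater than $3$. If Serre's conjecture holds, then all its irreducible lattices have abscissa $1$.
\end{corABC}

The corresponding statement in \cite{OPS} is phrased for lattices of finite abscissa; only the version under the CSP is claimed here.

The heart of the matter is local. Let $\lri$ be a compact discrete valuation ring with uniformiser $\pi$ and residue field $\kk$ of order $q$ and characteristic $p$. Put $\lri_\ell=\lri/\pi^\ell\lri$. Unitary groups refer to the unramified quadratic extension of $\lri$.

\begin{thmABC}[{\cite[Theorem~C]{OPS}}]\label{thm:local}
Let $p>3$ and let $\bfG$ be one of $\GL_3$, $\GU_3$, $\SL_3$, $\SU_3$. For each $\ell$, the function $\zeta_{\bfG(\lri_\ell)}(s)$ depends on $\lri$ only through $q$. The same holds for $\zeta_{\SL_3(\lri)}(s)$ and $\zeta_{\SU_3(\lri)}(s)$.
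\end{thmABC}

We deduce this from two recursions, whose statement needs some notation. Let $\Lri$ be either $\lri\times\lri$ or the unramified quadratic extension of $\lri$, and let $\star$ be the conjugate transpose. The four groups are the unitary and special unitary groups of $\Lri^3$. Write $\fh$ and $\fg$ for the Hermitian and the skew-Hermitian matrices, and use a bar for reduction modulo $\pi$. A non-scalar $\xi\in\bar\fh$ is \emph{regular} or \emph{subregular} according as its centraliser $\fj_\xi$ in $\bar\fg$ has dimension $3$ or $5$. Each subregular $\xi$ has a lift in
\[
\cR=\{\alpha+vv^\star\mid\alpha\in\lri,\ v\in\Lri^3\text{ unimodular}\}.
\]
Choose one, and let $J^\xi_\ell$ be the image in $\bfG(\lri_\ell)$ of its centraliser in $\bfG(\lri)$. Then $J_1^\xi$ is the centraliser of $\xi$ in $\bfG(\kk)$. Let $[\xi]$ be the $\bfG(\kk)$-orbit of $\xi$, and let $[\phi]$ be the $J^\xi_1$-orbit of a linear form $\phi$ on $\fj_\xi$. Finally put
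\[
t=s+2,\qquad \cZ(G)=\frac{\zeta_G(s)}{|G|},\qquad
\Theta_\xi=q^{-5}\sum_{\phi([\fj_\xi,\fj_\xi])\neq0}|[\phi]|^{-t}.
\]

\begin{thmABC}\label{thm:rec}
Let $p>3$ and $\ell\ge2$. For every subregular $\xi$ and every choice of lift in $\cR$,
\begin{equation}\label{eq:recJ}
\cZ(J^\xi_\ell)=q^{-3}\cZ(J^\xi_{\ell-1})+q^{-(\ell-2)t}\,\Theta_\xi .
\end{equation}
Moreover,
\begin{equation}\label{eq:recG}
\begin{split}
\cZ(\bfG(\lri_\ell))=q^{-8}\cZ(\bfG(\lri_{\ell-1}))
&+q^{-9}\sum_{\xi\text{ regular}}\bigl(|[\xi]|\,q^{3(\ell-2)}\bigr)^{-t}\\
&+q^{-9}\sum_{\xi\text{ subregular}}\bigl(|[\xi]|\,q^{2(\ell-2)}\bigr)^{-t}\cZ(J^\xi_{\ell-1}).
\end{split}
\end{equation}
\end{thmABC}

Up to normalisation, \eqref{eq:recG} is the dimension reduction formula of \cite[Theorem~E]{OPS} summed over orbits, and \eqref{eq:recJ} extends a recursion in \cite[\S8]{OPS}. What is new is the proof. In \cite{OPS} the regular characters are taken from \cite{KOS} and the decomposable ones receive a separate argument. The nilpotent ones are built through a tower of explicit matrix groups, starting from the normal forms of \cite{AKOV2}, and the centralisers require two further constructions.

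Those steps replace the orbit method, which is unavailable for the first congruence subgroup in characteristic $p$. However, the $r$-th congruence subgroup modulo the $\ell$-th has class at most $4<p$ once $5r\ge\ell$, so the method does apply to it, and this turns out to be enough. Its characters correspond to matrices $A$ modulo $\pi^{\ell-r}$. Let $A$ be non-scalar modulo $\pi$. If $A$ is not congruent to an element of $\cR$ modulo $\pi^{\lceil\ell/2\rceil}$, then for $r$ near $\ell/4$ its stabiliser is abelian modulo the subgroup. If it is, then for $r$ near $\ell/2$ the stabiliser is $J^\xi_r$ modulo the subgroup. Proposition~\ref{prop:main} covers both cases, as well as the groups $J^\xi_\ell$ themselves.

Several ingredients come from earlier work. The orbit method is combined with Clifford theory in \cite{JZ,AKOV2}, and the lifting of similarity classes one level at a time is from \cite{AKOV2}. Truncated exponentials appear in \cite{JZ,KOS,OPS}, and Lagrangians stable under a Sylow subgroup in \cite{KOS,OPS}. The case division at $\lceil\ell/2\rceil$, and the use of linear characters of the centraliser, are from \cite{OPS}. The polarisation we use is Vergne's \cite{Vergne}; see \cite{BD} for finite Lie rings. No result of \cite{OPS} or \cite{KOS} is assumed.

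\subsection{Organisation of the paper}
Section~\ref{sec:global} derives the global results from two local estimates. Section~\ref{sec:prelim} fixes notation and recalls the orbit method. Section~\ref{sec:local} deduces Theorem~\ref{thm:local} and the first estimate from Theorem~\ref{thm:rec}. Section~\ref{sec:orbits} contains the linear algebra, and Section~\ref{sec:construction} constructs the characters and proves Theorem~\ref{thm:rec}. The second estimate is proved in Section~\ref{sec:bad}.

\section{Global results: Proofs of Theorem~\ref{thm:global} and Corollary~\ref{cor:LL}}\label{sec:global}

\subsection{Local estimates}

\begin{proposition}\label{prop:good}
For $2/3<\sigma\le1$ there is a constant $c_\sigma$ such that
\[
\zeta_{\bfG(\lri)}(\sigma)-\zeta_{\bfG(\kk)}(\sigma)\le c_\sigma\,q^{4-6\sigma}
\]
for $\bfG\in\{\SL_3,\SU_3\}$ and every $\lri$ with $p>3$.
\end{proposition}

\begin{proposition}\label{prop:bad}
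Let $\bfG$ be a simply connected group of type $A_2$ over a local field $K$ of characteristic $p>3$. Every compact open subgroup of $\bfG(K)$ has abscissa at most $4/5$.
\end{proposition}

We also quote the following published facts.
\begin{enumerate}
\item Under the CSP, the pro-algebraic completion of $\Gamma=\bfG(\Gri_S)$ is $\bfG(\C)^d\times\widehat\Gamma$ for some $d\ge0$, with $d=0$ for function fields \cite[Proposition~1.1 and \S\S2--3]{LL}.
\item The abscissa is unchanged on passing to a subgroup of finite index, and $\alpha_{\SL_3(\C)}=2/3$ \cite[Corollary~4.5, Theorem~5.1]{LL}.
\item If $F$ is a number field and $\bfG$ has type $A_2$, then $\alpha_{\bfG(\Gri_v)}\le2/3$ at every finite place \cite[Theorems~B and~E, \S1.3]{AKOV1}.
\item The non-trivial irreducible characters of $\SL_3(\kk)$, and those of $\SU_3(\kk)$, consist of $q+O(1)$ of degree $q^2+O(q)$, of $q^2+O(q)$ of degree $q^3+O(q^2)$, and of $O(1)$ of degree $q^3/3+O(q^2)$ \cite{SF}.
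\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:global}}
Choose an open normal subgroup $W$ of $\widehat\Gamma$ that meets $\ker\eta$ trivially. There is a finite set $T\supset S$ such that $\eta(W)$ contains $V=\prod_{v\notin T}\bfG(\Gri_v)$. Enlarge $T$ so that each $v\notin T$ has residue characteristic greater than $3$ and $\bfG(\Gri_v)$ is $\SL_3(\Gri_v)$ or $\SU_3(\Gri_v)$. The normal subgroups
\[
W\cap\eta^{-1}(V)\cong V\qquad\text{and}\qquad\Delta=\eta^{-1}\Bigl(\prod_{v\in T\smallsetminus S}\bfG(\Gri_v)\Bigr)
\]
meet trivially and generate $\widehat\Gamma$. So (1) gives
\[
\zeta_\Gamma(s)=\zeta_{\SL_3(\C)}(s)^d\;\zeta_\Delta(s)\prod_{v\notin T}\zeta_{\bfG(\Gri_v)}(s).
\]
The open subgroup $\Delta\cap W$ of $\Delta$ is isomorphic to an open subgroup of $\prod_{v\in T\smallsetminus S}\bfG(\Gri_v)$. By (2), (3) and Proposition~\ref{prop:bad}, the first two factors therefore converge for $\re s>4/5$. They are positive at $s=1$.

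Fix $\sigma\in(5/6,1]$ and let $s$ range over a compact subset of $\re s\ge\sigma$. For $v\notin T$, fact (4) and Proposition~\ref{prop:good} give
\[
\zeta_{\bfG(\Gri_v)}(s)=1+q_v^{1-2s}+q_v^{2-3s}+O(q_v^{4-6\sigma}).
\]
Both middle terms have modulus at most $q_v^{2-3\sigma}$, so
\[
h_v(s):=(1-q_v^{1-2s})(1-q_v^{2-3s})\,\zeta_{\bfG(\Gri_v)}(s)=1+O(q_v^{4-6\sigma}).
\]
Since $4-6\sigma<-1$, the product $h=\prod_{v\notin T}h_v$ converges absolutely and locally uniformly on $\re s>5/6$, and $h(1)>0$. Let $\zeta_{F,T}$ be the zeta function of $F$ with the factors in $T$ removed. Then
\[
\prod_{v\notin T}\zeta_{\bfG(\Gri_v)}(s)=\zeta_{F,T}(2s-1)\,\zeta_{F,T}(3s-2)\,h(s).
\]
The function $\zeta_{F,T}$ converges for $\re s>1$ and is meromorphic on $\C$ with a simple pole at $1$. The theorem follows. \qed

\subsection{Proof of Corollary~\ref{cor:LL}}
By the arithmeticity theorem \cite{Margulis,Venk}, as recalled in \cite[\S2]{LL}, the lattice is isomorphic up to finite index to some $\bfG(\Gri_S)$ of type $A_2$ and higher rank. Serre's conjecture gives the CSP, so Theorem~\ref{thm:global} and (2) apply. \qed

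\section{Preliminaries and notation}\label{sec:prelim}

From now on $p>3$. We write $x_+=\max\{x,0\}$. Subalgebras are unital.

\subsection{Unitary groups and their Lie algebras}\label{subsec:unitary}
Let $B$ be an $\lri$-algebra, free of finite rank, with an $\lri$-linear involution $\star$. Put
\[
\fb=\{x\in B\mid x^\star=-x\},\qquad U=\{g\in B\mid g^\star g=1\},\qquad U^r=U\cap(1+\pi^rB).
\]
For $r\ge1$ we have two standard tools.
\begin{itemize}
\item[(U1)] If $x^\star x\equiv1\bmod\pi^r$, then $x(x^\star x)^{-1/2}$ lies in $U$ and is congruent to $x$ modulo $\pi^r$.
\item[(U2)] The Cayley map $x\mapsto(1+x)(1-x)^{-1}$ is a bijection $\pi^r\fb\to U^r$. Both it and its inverse are power series over $\Z[1/2]$, so they preserve congruences and subalgebras. In particular $[U^r:U^{r+1}]=q^{\rk\fb}$.
\end{itemize}

Let $\fb^\vee=\Hom_\lri(\fb,\lri)$, with Haar probability measure $\mu$. For $f\in\fb^\vee$, consider the alternating form $\omega_f(x,y)=f([x,y])$ on $\fb$. It is the orthogonal sum of its radical $\fb_f$ and of planes on which it is $\pi^{e_1},\dots,\pi^{e_k}$ times a unimodular form, where $e_1\le\dots\le e_k$. We call $(e_1,\dots,e_k)$ the \emph{type} of $f$.

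Extend $f$ to $B$ by zero on the symmetric elements, and put
\[
B_{f,n}=\{x\in B\mid f(xy)\equiv f(yx)\bmod\pi^n\text{ for all }y\in B\},\qquad B_f=\bigcap_nB_{f,n}.
\]
These are $\star$-stable subalgebras, because $f(xx'y)\equiv f(x'yx)\equiv f(yxx')$ for $x,x'\in B_{f,n}$, and $f(z^\star)=-f(z)$. The bracket of a skew and a symmetric element is symmetric, so $\fb\cap B_{f,n}$ is the radical of $\omega_f$ modulo $\pi^n$. An element of $U$ fixes $f$ modulo $\pi^n$ exactly when it lies in $B_{f,n}$. By (U2), the $U^r$-orbit of $f$ modulo $\pi^n$ therefore has size
\begin{equation}\label{eq:orbit}
[\pi^r\fb:\pi^r\fb\cap B_{f,n}]=\prod_{i=1}^kq^{2(n-r-e_i)_+}.
\end{equation}

\subsection{Characters and co-adjoint orbits}\label{subsec:kirillov}
Fix $\ell\ge2$. Call an integer $r$ \emph{admissible} if $\ell/5\le r<\ell$, and for such $r$ put
\[
N=U^r/U^\ell,\qquad\fn=\pi^r\fb/\pi^\ell\fb.
\]
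Let $\exp$ and $\log$ denote the usual series truncated after degree $4$. Any product of five elements of $\pi^rB$ vanishes modulo $\pi^\ell$. So the Baker--Campbell--Hausdorff formula and the identity $\tr\log=\log\det$ remain valid modulo $\pi^\ell$, since up to degree $4$ their coefficients lie in $\Z[1/6]$. Hence $\exp\colon\fn\to N$ is a $U$-equivariant bijection. It identifies $N$ with the Lazard group of the Lie ring $\fn$, which has class at most $4<p$.

\begin{theorem}[\cite{Kazhdan}, {\cite[Theorem~2.6]{BS}}]\label{thm:kirillov}
Let $N=\exp\fn$ be a finite $p$-group of class less than $p$. The formula $\Omega\mapsto|\Omega|^{-1/2}\sum_{\nu\in\Omega}\nu\circ\log$ defines a bijection from the $N$-orbits on the Pontryagin dual of $\fn$ onto $\Irr(N)$.
\end{theorem}

Fix a character $\psi$ of $\lri[1/\pi]/\lri$ that is non-trivial on $\pi^{-1}\lri$, and put $\psi_f(x)=\psi(\pi^{-\ell}f(x))$. This identifies $\fb^\vee/\pi^{\ell-r}\fb^\vee$ with the Pontryagin dual of $\fn$. Let $\chi_f\in\Irr(N)$ correspond to the orbit of $\psi_f$. By \eqref{eq:orbit},
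\begin{equation}\label{eq:degree}
\chi_f(1)=\prod_{i=1}^kq^{(\ell-2r-e_i)_+}.
\end{equation}

Let $U^1\le\Gamma\le U$ and $\Gamma_\ell=\Gamma/U^\ell$. An \emph{$r$-cell} is the preimage in $\fb^\vee$ of a $\Gamma$-orbit modulo $\pi^{\ell-r}$. By Clifford's theorem each $\chi\in\Irr(\Gamma_\ell)$ \emph{lies over} exactly one $r$-cell. This cell consists of the $f$ for which $\chi_f$ occurs in $\chi|_N$, or equivalently $\psi_f$ occurs in $\chi\circ\exp$. The second description shows that the cells of $\chi$ for different $r$ are nested. So any partition of $\fb^\vee$ into cells, even with varying $r$, partitions $\Irr(\Gamma_\ell)$.

\subsection{Subalgebras of $\Mat_3(\Lri)$}\label{subsec:saturated}
Write $\Lri=\lri[\rho]$, where $\rho^2\in\lri^\times$ and $\rho^\star=-\rho$. Put $M=\Mat_3(\Lri)$. We identify $\fh$ with $\fg^\vee$ by $A\mapsto f_A$, where $f_A(x)=\rho^{-1}\tr(Ax)$, and write $\omega_A$ and $M_A$ accordingly. Thus $M_A$ is the centraliser of $A$.

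Let $H$ be the group of unitary matrices whose reduction lies in $\bfG(\kk)$. For $\GL_3$ and $\GU_3$ this is $\bfG(\lri)$. For $\SL_3$ and $\SU_3$ it is $\bfG(\lri)\times C^1$, where $C^1$ is the pro-$p$ group of unitary scalars congruent to $1$, on which cubing is bijective. The function $\cZ$ is multiplicative and equals $1$ on abelian groups. So in proving Theorem~\ref{thm:rec} we may replace $\bfG(\lri)$ by $H$.

Call a $\star$-stable $\Lri$-subalgebra $B\subset M$ \emph{saturated} if $M/B$ is torsion-free. Then $B=\fb\oplus\rho\fb$. For $\Gamma=H\cap B$, (U1) and (U2) give
\begin{equation}\label{eq:order}
\Gamma_1=\bfG(\kk)\cap\bar B,\qquad|\Gamma_\ell|=|\Gamma_1|\,q^{(\ell-1)\rk\fb}.
\end{equation}
For $f\in\fb^\vee$ the algebra $B_f$ is again saturated. Since $B_{f,n}$ contains $\rho$, it is spanned over $\Lri$ by its skew elements. Hence
\begin{equation}\label{eq:approx}
B_{f,n}\subset B_f+\pi^rB\qquad\text{if $n\ge r+e_i$ for all $i$.}
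\end{equation}
In particular, if all $e_i$ vanish, then $\bfG(\kk)\cap\bar B_f$ is the stabiliser of $\bar f$ in $\Gamma_1$.

\section{Local zeta functions and proof of Theorem~\ref{thm:local}}\label{sec:local}

In this section we assume Theorem~\ref{thm:rec}.

\subsection{Proof of Theorem~\ref{thm:local}}
The coefficients of \eqref{eq:recJ} and \eqref{eq:recG}, and the initial values $\cZ(J_1^\xi)$ and $\cZ(\bfG(\kk))$, are defined over the residue field. By induction, $\cZ(\bfG(\lri_\ell))$ depends on $\lri$ only through $q$. So does $|\bfG(\lri_\ell)|$. Every continuous irreducible character of $\bfG(\lri)$ factors through some $\bfG(\lri_\ell)$, so the last assertion follows by letting $\ell\to\infty$. \qed

\subsection{Proof of Proposition~\ref{prop:good}}
Take $s=\sigma$, so that $8/3<t\le3$. Implied constants are absolute.

In the full unitary group, the stabilisers of $\xi$ and of $\phi$ are the rational points of connected groups, namely forms of unit groups of algebras. Such a group of dimension $d$ has between $(q-1)^d$ and $(q+1)^d$ points. Imposing determinant $1$ shrinks an orbit by a factor of at most $3$. Thus $|[\xi]|\gg q^6$ for regular $\xi$, $|[\xi]|\gg q^4$ for subregular $\xi$, and $\Theta_\xi\ll q^{-2t}$. There are $O(q^6)$ subregular elements $\alpha+vv^\star$, since $v$ matters only up to a unitary scalar.

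The group $J_1^\xi$ has order $\gg q^4$ and a normal subgroup of index $q\pm1$; see the two normal forms in the proof of Lemma~\ref{lem:field}. In the semisimple case this subgroup is $\SL_2(\kk)$. In the other case it is the Heisenberg group of order $q^3$, on whose abelianisation the complement $\{\diag(a,a^{-2},a)\}$ acts through $a^{\pm3}$. Either way, an irreducible character of $J_1^\xi$ that is non-trivial on the subgroup has degree at least $(q-1)/3$. Therefore
\[
\cZ(J_1^\xi)=\sum_\chi\frac{\chi(1)^2}{|J_1^\xi|}\,\chi(1)^{-t}\ll q^{-3}+q^{-t}\ll q^{-t},
\]
and \eqref{eq:recJ} gives $\cZ(J_n^\xi)\ll nq^{-nt}$. Multiplying \eqref{eq:recG} by $|\bfG(\lri_\ell)|=q^8|\bfG(\lri_{\ell-1})|\le q^{8\ell}$, we get
\[
\zeta_{\bfG(\lri_\ell)}(\sigma)-\zeta_{\bfG(\lri_{\ell-1})}(\sigma)
\ll q^{8\ell}\bigl(q^{-3\ell t}+q^{-3-2\ell t}\,\ell q^{-(\ell-1)t}\bigr)\ll\ell q^{\ell(2-3\sigma)}.
\]
Now sum over $\ell\ge2$. \qed

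\section{Co-adjoint orbits}\label{sec:orbits}

\subsection{The field case}

\begin{lemma}\label{lem:field}
Let $\xi$ be a non-scalar $3\times3$ matrix over an algebraically closed field of characteristic $0$ or greater than $3$, with centraliser $\fj$. Either $1,\xi,\xi^2$ is a basis of $\fj$, or $\xi=\alpha+E$ for a unique scalar $\alpha$ and a matrix $E$ of rank one. In the second case $\dim\fj=5$, and
\[
[\fj,\fj]=\{x\mid\tr x=0,\ xE=Ex=0\}
\]
has dimension $3$.
\end{lemma}

\begin{proof}
If $\xi$ is not cyclic, then by the Jordan form we may take $E$ to be a multiple of $E_{11}$ or of $E_{13}$. In the first case $\fj=\mathfrak{gl}_1\times\mathfrak{gl}_2$ and $[\fj,\fj]=\mathfrak{sl}_2$. In the second, $\fj$ consists of the upper triangular matrices with $x_{11}=x_{33}$, and $[\fj,\fj]$ of the strictly upper triangular ones.
\end{proof}

Now let $\xi\in\bar\fh$ be subregular. By uniqueness $\alpha\in\kk$. The rank-one Hermitian matrix $E$ has the form $\bar v\bar v^\star$, because every element of $\kk^\times$ is a norm. So $\xi$ lifts to $\cR$, and
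\begin{equation}\label{eq:derived}
[\fj_\xi,\fj_\xi]=\{x\in\bar\fg\mid\tr x=0,\ x\bar v=0\}.
\end{equation}

If instead $A\in\fh$ has regular reduction, then $\omega_A$ has rank $6$ modulo $\pi$, and $1,A,A^2$ are independent modulo $\pi$. So $A$ has type $(0,0,0)$ and $M_A=\Lri[A]$.

\subsection{The subregular centraliser}\label{subsec:J}
Let $A_0=\alpha+vv^\star\in\cR$ have reduction $\xi$. Let $B=M_{A_0}$, with skew part $\fj$. The form $\omega_{A_0}$ has rank $4$ over both the residue field and the field of fractions. So $A_0$ has type $(0,0)$ and $\bar\fj=\fj_\xi$.

Each $x\in B$ preserves the image of $vv^\star$. Hence $xv=\lambda(x)v$ for an $\Lri$-algebra homomorphism $\lambda\colon B\to\Lri$, which commutes with $\star$. On $\fj$ we have
\begin{equation}\label{eq:traces}
f_{A_0}=\rho^{-1}\bigl(\alpha\tr+(v^\star v)\lambda\bigr).
\end{equation}

We shall twice use the following remark.
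\begin{itemize}
\item[($*$)] Let an alternating form on $\lri^5$ be non-zero modulo $\pi$, and let its radical contain two vectors that are independent modulo $\pi$. Then it is the sum of a unimodular plane and a radical of rank $3$, spanned by these two vectors and one more.
\end{itemize}
Indeed, the form descends to $\lri^3$, where its rank is at most $2$.

\begin{lemma}\label{lem:J}
Let $\phi$ be a linear form on $\fj_\xi$.
\begin{enumerate}
\item There are $q^2$ forms $\phi$ with $\omega_\phi=0$. Each has a lift $\rho^{-1}(\beta\tr+\gamma\lambda)\in\fj^\vee$ with $\beta,\gamma\in\lri$.
\item If $\omega_\phi\ne0$, then every lift $f\in\fj^\vee$ has type $(0)$, and $B_f$ is commutative.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:derived}, the common kernel of $\tr$ and $\lambda$ on $\fj_\xi$ is $[\fj_\xi,\fj_\xi]$, which has codimension $2$. This gives (1). For (2), apply ($*$) to $\rho$ and $\rho A_0$. Then $B_f$ is spanned by two central elements and one more, so it is commutative.
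\end{proof}

\subsection{Branching rules}
Put $\cR_m=\cR+\pi^m\fh$ for $m\ge1$, and keep the notation of \S\ref{subsec:J}.

\begin{lemma}\label{lem:branch}
Let $A=A_0+\pi^mX$ with $X\in\fh$ and $m\ge1$. Let $\phi$ be the restriction of $\bar f_X$ to $\fj_\xi$.
\begin{enumerate}
\item If $\omega_\phi=0$, then $A\in\cR_{m+1}$.
\item If $\omega_\phi\neq0$, then $A$ has type $(0,0,m)$, and so $A\notin\cR_{m+1}$. The algebra $M_A$ is commutative, and $\bfG(\kk)\cap\bar M_A$ is the stabiliser of $\phi$ in $J_1^\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For skew $x$ we have $\tr((uv^\star+vu^\star)x)=c-c^\star$, where $c=u^\star xv$. So \eqref{eq:derived} is the annihilator of the space of reductions of the matrices $\beta+uv^\star+vu^\star$, with $\beta\in\lri$ and $u\in\Lri^3$. By duality $X$ is congruent to such a matrix modulo $\pi$. Then
\[
A\equiv(\alpha+\pi^m\beta)+(v+\pi^mu)(v+\pi^mu)^\star\bmod\pi^{m+1}.
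\]

(2) Write $\fg=\fj\oplus\fw$. The form $\omega_A$ is unimodular on $\fw$, so $\fg=\fw^\perp\oplus\fw$ with respect to it. For $x\in\fj$ we have $\omega_A(x,\cdot)=\pi^m\omega_X(x,\cdot)$. Hence the projection $x'$ of $x$ to $\fw^\perp$ is congruent to $x$ modulo $\pi^m$. For $x,y\in\fj$ it follows that
\[
\pi^{-m}\omega_A(x',y')=\pi^{-m}\omega_A(x,y')=\omega_X(x,y')\equiv\omega_X(x,y)\bmod\pi .
\]
So $\pi^{-m}\omega_A$ is integral on $\fw^\perp$ and reduces to $\omega_\phi$. Apply ($*$) to $\rho$ and $\rho A$. This gives the type, and shows that the radical of $\omega_A$ reduces onto that of $\omega_\phi$. The latter fact identifies $\bfG(\kk)\cap\bar M_A$. Finally $M_A$ is spanned by $1$, $A$ and one element commuting with $A$, so it is commutative.
\end{proof}

\section{Construction of characters and proof of Theorem~\ref{thm:rec}}\label{sec:construction}

\subsection{Invariant polarisations}
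We use the notation of \S\ref{subsec:kirillov}. Orthogonality refers to the pairing $\psi_f([x,y])$ on $\fn$. The next lemma is Vergne's construction, included for completeness.

\begin{lemma}\label{lem:vergne}
Let $Q\le U/U^\ell$ be a $p$-group fixing $\psi_f$. There is a $Q$-stable subgroup $P\le N$ containing $\exp\fn^\perp$ such that $\theta=\psi_f\circ\log$ is a linear character of $P$ and $\chi_f=\Ind_P^N\theta$.
\end{lemma}

\begin{proof}
Refine the central series $(\pi^j\fb/\pi^\ell\fb)_{j\ge r}$ to a $Q$-stable chain $0=\fn_0<\fn_1<\dots<\fn$ with steps of order $p$. Its terms are ideals. Put $\fr_i=\fn_i\cap\fn_i^\perp$ and $\fp=\sum_i\fr_i$. For $i\le j$ we have $\fr_i\perp\fr_j$, and the Jacobi identity gives $[\fr_i,\fr_j]\subset\fr_i$. So $\fp$ is a $Q$-stable isotropic subring containing $\fn^\perp$.

We show by induction on $i$ that $\fp^\perp\cap\fn_i\subset\fp$. Let $x\in\fp^\perp$ lie in $\fn_i\smallsetminus\fn_{i-1}$. It is orthogonal to the radical $\fr_{i-1}$ of $\fn_{i-1}$, so $x-y\perp\fn_{i-1}$ for some $y\in\fn_{i-1}$. As $x-y$ generates $\fn_i$ modulo $\fn_{i-1}$, it lies in $\fr_i$. Thus $y\in\fp^\perp\cap\fn_{i-1}\subset\fp$, and $x\in\fp$.

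Hence $\fp^\perp=\fp$, and $[\fn:\fp]=[\fn:\fn^\perp]^{1/2}=\chi_f(1)$ by \eqref{eq:orbit}. By the Baker--Campbell--Hausdorff formula, $P=\exp\fp$ is a subgroup and $\theta$ is a character of it. Theorem~\ref{thm:kirillov} shows that $\theta$ occurs in $\chi_f|_P$. Comparing degrees gives $\chi_f=\Ind_P^N\theta$.
\end{proof}

\subsection{Extension to the stabiliser}

\begin{proposition}\label{prop:main}
Let $B\subset M$ be saturated, let $f\in\fb^\vee$ have type $(e_1,\dots,e_k)$, and let $r$ be admissible. Put $\Gamma=H\cap B$ and $L=H\cap B_f$. Assume that
\begin{enumerate}
\item $2r+e_i\le\ell$ for all $i$, and
\item either $B_f$ is commutative, or $f|_{\fb_f}$ is an $\Lri$-linear combination of traces of $\Lri$-algebra homomorphisms $\tau\colon B_f\to\Mat_j(\Lri)$.
\end{enumerate}
Then the characters lying over the $r$-cell $\cC$ of $f$ contribute $\mu(\cC)\,D^{-t}\cZ(L_r)$ to $\cZ(\Gamma_\ell)$, where
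\[
D=[\Gamma_1:L_1]\;q^{k(\ell-2)-e_1-\dots-e_k}.
\]
\end{proposition}

We call $D^{-t}\cZ(L_r)$ the \emph{weight} of $\cC$.

\begin{proof}
\emph{The inertia group.} The inertia group of $\chi_f$ in $\Gamma_\ell$ is the product of $N$ and the image of $\Gamma\cap B_{f,\ell-r}$. By (1) and \eqref{eq:approx}, each element of $\Gamma\cap B_{f,\ell-r}$ is congruent modulo $\pi^r$ to an element of $B_f$. By (U1) that element can be taken in $L$. So the inertia group is $L_\ell N$, and $L_\ell N/N\cong L_r$.

\emph{The extension.} An invariant irreducible character of a normal $p$-subgroup extends to the whole group once it extends to a Sylow $p$-subgroup \cite[Corollaries~8.16 and~11.31]{Isaacs}. So let $Q$ be a Sylow $p$-subgroup of $L_\ell$. It suffices to extend $\chi_f$ to $QN$. Take $P$ and $\theta$ from Lemma~\ref{lem:vergne}. The group $Q\cap N=L_\ell\cap N$ is the image of $\pi^r\fb_f$ under $\exp$, so it lies in $P$.

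We claim that $\theta(g)=1$ for $g\in[L_\ell,L_\ell]\cap N$. This is clear if $B_f$ is commutative. Otherwise, for each $\tau$ in (2) we have $\tr\tau(\log g)=\log\det\tau(g)=0$ modulo $\pi^\ell$, which proves the claim.

Therefore $\theta|_{L_\ell\cap N}$ extends to a linear character $\kappa$ of $L_\ell$. Since $Q$ normalises $P$ and fixes $\theta$, the formula $xy\mapsto\kappa(x)\theta(y)$ defines a linear character of $QP$. As $QP\cap N=P$, inducing it to $QN$ gives an extension of $\Ind_P^N\theta=\chi_f$.

\emph{The count.} By the theorems of Clifford and Gallagher \cite[Theorem~6.11, Corollary~6.17]{Isaacs}, the characters over $\cC$ correspond bijectively to $\Irr(L_r)$, with degrees multiplied by $\chi_f(1)[\Gamma_r:L_r]$. By \eqref{eq:degree} and \eqref{eq:order} this factor is
\[
q^{k(\ell-2r)-\sum e_i}\cdot[\Gamma_1:L_1]\,q^{2k(r-1)}=D.
\]
So the contribution is $D^{-s}\zeta_{L_r}(s)/|\Gamma_\ell|$. The cell $\cC$ consists of $[\Gamma_r:L_r]\chi_f(1)^2$ of the $|N|$ residue classes modulo $\pi^{\ell-r}$. Hence $\mu(\cC)=D^2|L_r|/|\Gamma_\ell|$, and the formula follows.
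\end{proof}

\subsection{Proof of Theorem~\ref{thm:rec}}
We partition $\fb^\vee$ into cells and integrate the weights. Put $a=\lfloor\ell/2\rfloor$ and $b=\lceil\ell/2\rceil$. Both $\ell-1$ and $a$ are admissible.

\subsubsection*{The centraliser} Let $B$ be as in \S\ref{subsec:J}, and sort $f\in\fj^\vee$ by its reduction $\phi$. If $\omega_\phi=0$, take $r=\ell-1$ and the lift in Lemma~\ref{lem:J}(1). Then $k=0$ and $B_f=B$, so the weight is $\cZ(J^\xi_{\ell-1})$. These cells have total measure $q^{-3}$. If $\omega_\phi\ne0$, take $r=a$. By Lemma~\ref{lem:J}(2) the weight is $(|[\phi]|\,q^{\ell-2})^{-t}$. This proves \eqref{eq:recJ}. In particular $\cZ(J_n^\xi)$ depends on $\xi$ and not on its lift.

\subsubsection*{Scalar and regular orbits} Now let $B=M$, and sort $A\in\fh$ by its reduction $\xi$. If $\xi$ is scalar, take $r=\ell-1$ and a scalar lift. The weight is $\cZ(\bfG(\lri_{\ell-1}))$, on a set of total measure $q^{-8}$. If $\xi$ is regular, take $r=a$. The weight is $(|[\xi]|\,q^{3(\ell-2)})^{-t}$. This gives the first two terms of \eqref{eq:recG}.

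\subsubsection*{Subregular orbits} What remains is $\cR_1$. It is the disjoint union of $\cR_b$ and the sets $\cR_m\smallsetminus\cR_{m+1}$ for $1\le m<b$. Each of these is $H$-stable and defined modulo $\pi^b$, so it is a union of $r$-cells for every admissible $r\le a$.

Fix a subregular $\xi$. Let $\mu_\xi$ be the uniform probability measure on its lifts, and put $D_\xi=|[\xi]|\,q^{2(\ell-2)}$. On each coset $A_0+\pi^m\fh$, the form $\phi$ of Lemma~\ref{lem:branch} is uniformly distributed. So Lemmas~\ref{lem:J}(1) and~\ref{lem:branch} give $\mu_\xi(\cR_m)=q^{-3(m-1)}$.

On $\cR_b$ take $r=a$. Every cell contains an element of $\cR$, which has type $(0,0)$ and satisfies condition (2) by \eqref{eq:traces}. The weight is $D_\xi^{-t}\cZ(J^\xi_a)$.

On $\cR_m\smallsetminus\cR_{m+1}$ take $r=\lceil a/2\rceil$. Then
\[
5r>2a\ge\ell-1\qquad\text{and}\qquad2r+m\le(a+1)+(b-1)=\ell .
\]
So $r$ is admissible and condition (1) holds. By Lemma~\ref{lem:branch}(2), the weight is
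\[
\bigl(|[\xi]|\,|[\phi]|\,q^{3(\ell-2)-m}\bigr)^{-t}=D_\xi^{-t}\bigl(|[\phi]|\,q^{\ell-m-2}\bigr)^{-t}.
\]

Altogether, the $\mu_\xi$-average of the weight is
\[
D_\xi^{-t}\Bigl(\sum_{m=1}^{b-1}q^{-3(m-1)}q^{-(\ell-m-2)t}\,\Theta_\xi+q^{-3(b-1)}\cZ(J^\xi_{\ell-b})\Bigr).
\]
The bracket is the result of applying \eqref{eq:recJ} to $\cZ(J^\xi_{\ell-1})$ a total of $b-1$ times. This gives the last term of \eqref{eq:recG}. \qed

\section{Places of bad reduction and proof of Proposition~\ref{prop:bad}}\label{sec:bad}

This section is needed only for the finitely many exceptional places in Theorem~\ref{thm:global}. Implied constants may depend on the group.

Let $\lri$ be the valuation ring of $K$. The group $\bfG$ is the special unitary group of an algebra of degree $3$ with unitary involution $\star$, whose centre is a quadratic \'etale $K$-algebra \cite[Theorem~26.9]{KMRT}. Choose a $\star$-stable order $B$ containing the integers of the centre, and use \S\S\ref{subsec:unitary}--\ref{subsec:kirillov} with $\Gamma=U^1$. Since $p\neq3$, we have $\fb=\fz\oplus\fs$, where $\fz$ consists of scalars and $\fs$ of the elements of reduced trace zero. Likewise $U^1=C^1\times(U^1\cap\bfG(K))$, where $C^1$ consists of scalars. By commensurability it suffices to treat $U^1/C^1$.

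Regard $\Sigma=\fs^\vee\smallsetminus\pi\fs^\vee$ as a compact set of forms on $\fb$ that vanish on $\fz$. Let $\mu$ now be the Haar probability measure on $\fs^\vee$. Over an algebraic closure $\fb$ becomes $\mathfrak{gl}_3$, so by Lemma~\ref{lem:field} each $f\in\Sigma$ has type $(e_1,e_2,e_3)$ or $(e_1,e_2)$. In the second case put $e_3=\infty$. By compactness $e_1$ and $e_2$ are bounded on $\Sigma$.

\begin{lemma}\label{lem:volume}
$\mu\{f\in\Sigma\mid e_3\ge m\}\ll q^{-3m}$.
\end{lemma}

\begin{proof}
By compactness we may work near one point $f_0$. We may assume that $e_3(f_0)=\infty$, since otherwise $e_3$ is bounded near $f_0$. By Lemma~\ref{lem:field} there are $x_i,y_i\in\fb_{f_0}$, for $i=1,2,3$, with linearly independent brackets $[x_i,y_i]\in\fs$. Choose $w_1,\dots,w_4\in\fb$ on which $\omega_{f_0}$ is non-degenerate.

The Pfaffian $P_i(f)$ of $\omega_f$ on $x_i,y_i,w_1,\dots,w_4$ is divisible by $\pi^{e_3}$. Both $\omega_f(x_i,\cdot)$ and $\omega_f(y_i,\cdot)$ vanish at $f=f_0$. So the differential of $P_i$ at $f_0$ is a non-zero multiple of $f\mapsto f([x_i,y_i])$. Thus $(P_1,P_2,P_3)$ is a submersion near $f_0$, and the bound follows.
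\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bad}]
For $\ell\ge2$ put $r=\lceil\ell/5\rceil$ and $n=\ell-r$, so that $n\ge r$. Let $\chi\in\Irr(U^1/C^1)$ be trivial on $U^\ell$ but not on $U^{\ell-1}$. It lies over the $r$-cell of some $f\in\Sigma$. Put $m=\min\{e_3,n\}$, which depends only on the cell. Write $U^jf$ for the $U^j$-orbit of $f$ modulo $\pi^n$. By Clifford's theorem and \eqref{eq:orbit},
\[
\chi(1)\ge\frac{|U^1f|}{|U^rf|^{1/2}}\gg q^{4n+2(n-m)-2(n-r)-(n-r-m)_+}=q^{2\ell+\min\{2(n-m),\,\ell-m\}}.
\]

Let $X$ be the set of classes in $\Sigma$ modulo $\pi^n$ with a given value of $m$. The sum of $\chi(1)^2$ over the corresponding characters is $[U^1:C^1U^r]\,|X|=q^{8(r-1)}|X|$. By Lemma~\ref{lem:volume} this is $O(q^{8\ell-3m})$. So for real $s>0$ these characters contribute $O(q^{E(m)})$ to the zeta function, where
\[
E(m)=8\ell-3m-t\bigl(2\ell+\min\{2(n-m),\ell-m\}\bigr).
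\]
The function $E$ is convex on $[0,n]$, and
\[
E(0)=(8-3t)\ell,\qquad E(n)\le(28/5-2t)\ell+3.
\]
Hence the sum over $m$ and $\ell$ converges for $t>14/5$, that is, for $s>4/5$.
\end{proof}

\end{document}
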